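# Minkowski decomposability of 0/1-polytopes and nonobtuse polytopes is combinatorial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higashitani, Padrol and Sanyal proved that every 0/1-polytope is uniquely a product of Minkowski indecomposable 0/1-polytopes. They asked whether a decomposable polytope can be combinatorially equivalent to an indecomposable 0/1-polytope. We show that it cannot even have the same graph. We extend their product theorem to all polytopes whose vertices determine no obtuse angle, a class containing all lattice Delaunay polytopes. We also prove that every polytope combinatorially equivalent to such a polytope has a unique Minkowski decomposition into indecomposables, and that the number of summands is determined by the graph. The angle bound π/2 is sharp.

## 1. Introduction

A polytope $R$ is a *summand* of a polytope $Q$ if $Q=R+R'$ for some polytope $R'$. A polytope $Q$ of positive dimension is *indecomposable* if all its summands have the form $tQ+x$ with $t\ge0$. It is *combinatorially indecomposable* if every combinatorially equivalent polytope is indecomposable. Kallay [K] showed that the second property is strictly stronger.

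The summands of positive dilates of $Q$, modulo translation, form the *deformation cone* $D(Q)$. We write $G(Q)$ for the graph of $Q$ and $\square$ for the Cartesian product of graphs.

### Previous results

* Higashitani, Padrol and Sanyal [HPS, Theorem 1.1] proved that every 0/1-polytope is uniquely a Cartesian product of indecomposable 0/1-polytopes. Their proof uses the 0/1 coordinates and the fact that all quadrilateral faces are parallelograms. They proved combinatorial indecomposability for order polytopes of connected posets, and asked [HPS, Question 3.3]:

  > Is there a decomposable polytope that is combinatorially isomorphic to an indecomposable 0/1-polytope?

* Padrol and Poullot [PP] proved that $D(Q)$ is simplicial if all 2-faces of $Q$ are triangles or parallelograms. They proved the same for geometric products of indecomposable polytopes. Both hypotheses depend on the realization.

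* Castillo, Doolittle, Goeckner, Ross and Ying [CDGRY] proved that $D(Q)$ is simplicial of dimension $k$ whenever $Q$ is combinatorially equivalent to a product of $k$ simplices. By Kaibel and Wolff [KW], these are exactly the combinatorial types of *simple* 0/1-polytopes.

Later work treats symmetric edge polytopes [HM] and the structure of certain combinatorial products of simplices [CLL]. To my knowledge, the question above has remained open.

### New results

Call a polytope $P$ in Euclidean space **nonobtuse** if
$$\langle u-v,\,w-v\rangle\ge0\qquad\text{for all vertices }u,v,w\text{ of }P.$$
This is the condition of Erdős studied by Danzer and Grünbaum [DG]. It does not refer to dihedral angles. All 0/1-polytopes and all lattice Delaunay polytopes are nonobtuse. Some nonobtuse polytopes are not combinatorially equivalent to any 0/1-polytope (Section 7).

An *orthogonal product* is a sum $P_1+\dots+P_k$ of polytopes of positive dimension whose direction spaces are pairwise orthogonal. A polytope of positive dimension is *prime* if it is not an orthogonal product of two polytopes.

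**Theorem A.** *Let $P$ be a nonobtuse polytope of positive dimension.*

1. *$P$ is an orthogonal product of indecomposable nonobtuse polytopes $P_1,\dots,P_k$, unique up to order and translation. The graphs $G(P_i)$ are the Cartesian prime factors of $G(P)$.*
2. *For every polytope $Q$ combinatorially equivalent to $P$, the cone $D(Q)$ is simplicial of dimension $k$. Thus $Q$ has exactly one decomposition into pairwise non-homothetic indecomposable polytopes, up to order and translation, and it has $k$ terms.*
3. *Every polytope $Q$, of any dimension, with $G(Q)\cong G(P)$ satisfies $\dim D(Q)\le k$.*

For 0/1-polytopes, the first sentence of part 1 is the theorem of [HPS]. Part 2 extends the theorem of [CDGRY] from simple 0/1-polytopes to all nonobtuse polytopes. The case $k=1$ of part 3 answers the question of [HPS] in a stronger form.

**Corollary.** *Every polytope whose graph is isomorphic to the graph of an indecomposable 0/1-polytope is indecomposable.*

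This applies, for example, to stable set polytopes of connected graphs and to base polytopes of connected matroids on at least two elements. These are known to be indecomposable (see [HPS]).

Theorem A follows from two further theorems. Call a set $S$ of vertices of a graph **closed** if no vertex outside $S$ has two neighbours in $S$. For an edge $e$, let $\operatorname{cl}(e)$ be the smallest closed set containing both ends of $e$. It is obtained from $e$ by repeatedly adding a vertex with two neighbours in the current set, so it induces a connected subgraph. The edge $e$ **percolates** if $\operatorname{cl}(e)$ contains every vertex. This process is two-neighbour bootstrap percolation.

**Theorem B.** *For a nonobtuse polytope $P$ of positive dimension, the following are equivalent.*

* (a) *$P$ is prime.*
* (b) *Some edge of $G(P)$ percolates.*
* (c) *Every polytope whose graph has a spanning subgraph isomorphic to $G(P)$ is indecomposable.*
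* (d) *$P$ is indecomposable.*
* (e) *$G(P)$ is not a Cartesian product of two graphs with at least two vertices each.*

An *$i$-fibre* of a product of graphs or polytopes is obtained by fixing a vertex in every factor except the $i$-th. We use the same name for the corresponding face of a combinatorially equivalent polytope.

**Theorem C.** *Let $P_1,\dots,P_k$ be arbitrary combinatorially indecomposable polytopes, and let $Q$ be combinatorially equivalent to $P_1\times\dots\times P_k$. Then $D(Q)$ is simplicial of dimension $k$. The terms of the resulting decomposition $Q=Q_1+\dots+Q_k$ can be numbered so that every $i$-fibre of $Q$ is positively homothetic to a face of $Q_i$.*

## 2. Parallel redrawings

Let $Q$ be a polytope of positive dimension with vertices $q_v$. A *parallel redrawing* of $Q$ is a family of points $y_v$ such that, for every edge $uv$,
$$y_u-y_v=\lambda_{uv}(q_u-q_v)\qquad\text{for some }\lambda_{uv}\in\mathbb R .$$
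The vectors $\lambda$ that occur form a linear space $L(Q)$, which is invariant under affine isomorphisms of $Q$. Since $G(Q)$ is connected, $\lambda$ determines $y$ up to translation.

We use the following standard description, which goes back to Shephard [S]. See also [G, §15.1] and [PP].

**Fact.** *The map $\lambda\mapsto\operatorname{conv}\{y_v\}$ identifies $\{\lambda\in L(Q):\lambda\ge0\}$ with $D(Q)$, compatibly with addition and nonnegative scaling. The polytope $Q$ corresponds to the all-ones vector $\mathbf 1$. If $\lambda\geq 0$ and $F$ is a face of $Q$, then $\operatorname{conv}\{y_v:q_v\in F\}$ is a face of $\operatorname{conv}\{y_v\}$.*

The vector $\mathbf 1$ is an interior point of $D(Q)$ in $L(Q)$. Hence $\dim D(Q)=\dim L(Q)$, and $Q$ is indecomposable if and only if $L(Q)=\mathbb R\mathbf 1$.

**Lemma 1.** *Suppose $D(Q)$ is simplicial of dimension $k$. Then $Q=Q_1+\dots+Q_k$ with the $Q_i$ indecomposable and pairwise non-homothetic. The summands of $Q$ are exactly the translates of $\sum t_iQ_i$ with $t\in[0,1]^k$. Up to order and translation, $Q$ has no other decomposition into pairwise non-homothetic indecomposable polytopes.*

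*Proof.* Write $\mathbf 1=\lambda^1+\dots+\lambda^k$, where the $\lambda^i$ generate the rays of $D(Q)$. Let $Q_i$ correspond to $\lambda^i$. These polytopes are indecomposable and pairwise non-homothetic because they lie on distinct extreme rays.

The summands of $Q$ correspond to those $\lambda$ with $\lambda,\mathbf 1-\lambda\in D(Q)$, that is, to $\sum t_i\lambda^i$ with $t\in[0,1]^k$. Such a summand is indecomposable only if exactly one $t_i$ is nonzero. Uniqueness follows from the linear independence of the $\lambda^i$. ∎

The next observation is classical in the study of indecomposability; compare [K, PY].

**Lemma 2.** *For every parallel redrawing $y$ of $Q$ and every point $p$, the set $\{v:y_v=p\}$ is closed in $G(Q)$, and hence in every spanning subgraph of $G(Q)$.*

*Proof.* Suppose $w$ has distinct neighbours $u,v$ with $y_u=y_v=p$. Then $y_w-p$ is a multiple of both $q_w-q_u$ and $q_w-q_v$. Three vertices of a polytope are never collinear, so $y_w=p$. ∎

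**Lemma 3.** *We have $\dim L(Q)\le k$ in each of the following cases.*

* (i) *$G(Q)$ has a spanning subgraph $G_1\square\cdots\square G_k$ in which each $G_i$ has a percolating edge.*
* (ii) *$Q$ is combinatorially equivalent to a product of $k$ combinatorially indecomposable polytopes.*

*Proof.* In both cases we work in a Cartesian product of $k$ connected graphs. Fix a vertex $o$, and choose an edge $e_i$ in the $i$-fibre through $o$ for each $i$. In case (i), choose $e_i$ to percolate in that fibre. It suffices to show that a redrawing $y$ with $\lambda_{e_1}=\dots=\lambda_{e_k}=0$ is constant.

Such a redrawing is constant on each fibre through $o$. In case (i) this follows from Lemma 2. In case (ii) it holds because the fibre is an indecomposable face.

Every other vertex $v$ differs from $o$ in at least two coordinates. It therefore has two neighbours that are closer to $o$ in the product graph. Lemma 2 and induction on the distance give $y_v=y_o$. ∎

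## 3. A splitting lemma for cones

We first show that a convex polygon cannot be expanded while its side lengths stay fixed. This is a form of the classical equality case of Fenchel's theorem on total curvature, and is related to Cauchy's arm lemma. We include a proof.

**Lemma 4.** *Let $x_1,\dots,x_m$ be the vertices of a convex polygon in cyclic order. Let $y_1,\dots,y_m$ be points of a Euclidean space with $|y_i-y_j|\ge|x_i-x_j|$ for all $i,j$, and with equality for cyclically consecutive $i,j$. Then equality holds for all $i,j$.*

*Proof.* The $y_i$ are distinct. With indices modulo $m$, put
$$\alpha_i=\angle x_{i-1}x_ix_{i+1},\qquad \beta_i=\angle y_{i-1}y_iy_{i+1}.$$
The law of cosines gives $\alpha_i\le\beta_i$.

Consider the possibly degenerate triangles $y_1y_jy_{j+1}$ for $2\le j\le m-1$. Let $\sigma_i$ be the sum of their angles at $y_i$. The triangle inequality for angles gives $\beta_i\le\sigma_i$. Since
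$$\sum_i\sigma_i=(m-2)\pi=\sum_i\alpha_i,$$
we have $\alpha_i=\beta_i=\sigma_i$ for all $i$.

The triangles $y_1y_2y_3$ and $x_1x_2x_3$ are therefore congruent, by side-angle-side. Suppose that $y_1y_{i-1}y_i$ and $x_1x_{i-1}x_i$ are congruent, where $3\le i\le m-1$. Then $|y_1-y_i|=|x_1-x_i|$, and
$$\angle y_1y_iy_{i+1}=\sigma_i-\angle y_{i-1}y_iy_1=\alpha_i-\angle x_{i-1}x_ix_1=\angle x_1x_ix_{i+1}.$$
So the next two triangles are congruent as well. Thus $|y_1-y_i|=|x_1-x_i|$ for all $i$. The choice of the first vertex was arbitrary. ∎

The following local-to-global statement is the main geometric step.

**Lemma 5.** *Let $C$ be a pointed polyhedral cone with $\langle x,y\rangle\ge0$ for all $x,y\in C$. Choose one generator of each extreme ray, and partition these generators into sets $A$ and $B$. Suppose $a\perp b$ whenever $a\in A$ and $b\in B$ span a two-dimensional face of $C$. Then $a\perp b$ for all $a\in A$ and $b\in B$.*

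*Proof.* We use induction on $\dim C$. For $\dim C\le2$ there is nothing to prove, so let $\dim C\ge3$. Faces inherit the hypotheses. By induction, for every proper face $F$, the spans of $A\cap F$ and $B\cap F$ are orthogonal.

Each point $x$ of a proper face $F$ thus has a unique expression
$$x=x_A+x_B,\qquad x_A\in\operatorname{cone}(A\cap F),\quad x_B\in\operatorname{cone}(B\cap F),$$
and $x_A\perp x_B$. This expression does not depend on $F$, since it agrees with the one for the smallest face containing $x$. So we can define a map $\rho$ on the relative boundary $\partial C$ by
$$\rho(x)=x_A-x_B.$$
For $x,y\in\partial C$,
$$
\begin{aligned}
|\rho(x)-\rho(y)|^2-|x-y|^2&=-4\langle x_A-y_A,\;x_B-y_B\rangle\\
&=4\langle x_A,y_B\rangle+4\langle y_A,x_B\rangle\ \ge\ 0 .
\end{aligned}\tag{1}
$$
Equality holds if $x$ and $y$ lie in a common proper face.

Now let $a\in A$ and $b\in B$ lie in no common proper face. After positive rescaling, they are vertices of a bounded cross-section $C'$ of $C$. We have $\dim C'\ge2$, and the midpoint of $a$ and $b$ lies in the relative interior of $C'$.

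Intersect $C'$ with a two-dimensional affine plane in $\operatorname{aff}C'$ through $a$ and $b$. The result is a convex polygon having $a$ and $b$ among its vertices. Each of its sides lies in a proper face of $C$. By (1), Lemma 4 applies to the vertices of this polygon and their images under $\rho$. Hence
$$|a+b|=|\rho(a)-\rho(b)|=|a-b|,$$
so $a\perp b$. ∎

## 4. Proof of Theorem B

Faces of a nonobtuse polytope are nonobtuse. The exterior angles of a nonobtuse polygon are at least $\pi/2$ and sum to $2\pi$. Hence every 2-face of a nonobtuse polytope is a triangle or a rectangle.

**Lemma 6.** *Let $P$ be nonobtuse, and let $S$ be a nonempty closed set of vertices that induces a connected subgraph of $G(P)$. Put $U=\operatorname{span}(S-S)$. There is a set $B(S)\subset U^\perp$ with the following properties.*

1. *For every $v\in S$, the neighbours of $v$ outside $S$ are exactly the points $v+b$ with $b\in B(S)$.*
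2. *If $u,v\in S$ are adjacent and $b\in B(S)$, then $u+b$ and $v+b$ are adjacent.*

*Proof.* For $v\in S$, let
$$A_v=\{u-v: u\in S\text{ adjacent to }v\},\qquad B_v=\{w-v: w\notin S\text{ adjacent to }v\}.$$
These vectors generate the extreme rays of $C_v=\operatorname{cone}(P-v)$. All inner products in $C_v$ are nonnegative, because $P$ is nonobtuse.

Suppose $a\in A_v$ and $b\in B_v$ span a two-dimensional face of $C_v$. The corresponding 2-face of $P$ is not a triangle, since otherwise $v+b\notin S$ would have the two neighbours $v,v+a\in S$. So this face is the rectangle with vertices
$$v,\quad v+a,\quad v+a+b,\quad v+b,\tag{2}$$
and $a\perp b$. Lemma 5 now gives $A_v\perp B_v$.

It follows that $C_v$ is the direct sum of $\operatorname{cone}(A_v)$ and $\operatorname{cone}(B_v)$. Therefore *every* pair $a\in A_v$, $b\in B_v$ spans a two-dimensional face of $C_v$, and gives a rectangular face (2) of $P$.

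In this rectangle, $v+b\notin S$ already has the neighbour $v\in S$. Since $S$ is closed, $v+a+b\notin S$, and so $b\in B_{v+a}$. Thus $B_v\subseteq B_u$ for all adjacent $u,v\in S$. By symmetry and connectivity, $B_v$ is the same set $B(S)$ for all $v\in S$.

The sets $A_v$ together span $U$, so $B(S)\subset U^\perp$. Property 1 holds by construction, and property 2 follows from (2). ∎

*Proof of Theorem B.*

**(a)⇒(b).** Call a set of the form $\operatorname{cl}(e)$ a *layer* if its cardinality is the largest possible over all edges $e$. Layers are closed and connected, so Lemma 6 applies to them.

Let $S=\operatorname{cl}(e)$ be a layer and let $b\in B(S)$. By Lemma 6, translation by $b$ embeds the subgraph induced on $S$ into $G(P)$. Translating the steps that build $S$ from $e$ shows that $S+b\subseteq\operatorname{cl}(e+b)$. By maximality of $|S|$, equality holds. Thus $S+b$ is again a layer.

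Fix a layer $S$, put $U=\operatorname{span}(S-S)$, and let
$$T=\{t\in U^\perp: S+t\text{ is a layer}\}.$$
This set is finite and contains $0$. Let $t\in T$. By Lemma 6, every neighbour of a vertex of $S+t$ lies in $S+t$, or in $S+t+b$ for some $b\in B(S+t)\subset U^\perp$. In the second case $t+b\in T$.

Since $G(P)$ is connected, $S+T$ is the whole vertex set of $P$. Therefore
$$P=\operatorname{conv}S+\operatorname{conv}T,$$
and the two terms have orthogonal direction spaces. As $P$ is prime and $|S|\ge2$, we must have $T=\{0\}$. So $S$ contains every vertex.

**(b)⇒(c).** This is Lemma 3(i) with $k=1$.

**(c)⇒(d).** Apply (c) to $P$ itself.

**(d)⇒(a).** A factor in an orthogonal product of two polytopes is a summand of smaller, positive dimension.

**(b)⇒(e).** In a Cartesian product of two graphs with at least two vertices each, every fibre is a closed proper subset. Every edge lies in a fibre, so no edge percolates.

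**(e)⇒(a).** The graph of a product of polytopes is the Cartesian product of their graphs. ∎

## 5. Proof of Theorem C

Let $d_i=\dim P_i\ge1$ and $d=\sum d_i$. We may assume that $Q\subset\mathbb R^d$ is full-dimensional. Identify $\mathbb R^d$ with $\mathbb R^d\times\{1\}\subset\mathbb R^{d+1}$, so that affine functions on $\mathbb R^d$ become linear functions on $\mathbb R^{d+1}$.

Let $V_i$ and $\mathcal F_i$ be the sets of vertices and facets of $P_i$. The vertices $q_v$ of $Q$ are indexed by $v\in V=V_1\times\dots\times V_k$. The facets of $Q$ are indexed by pairs $(i,F)$ with $F\in\mathcal F_i$. The vertex $q_v$ lies on the facet $(i,F)$ exactly when $v_i\in F$.

Let $a_{i,F}\ge0$ be an inequality defining the facet $(i,F)$, and put
$$s_i=(a_{i,F})_{F\in\mathcal F_i}:\mathbb R^{d+1}\to\mathbb R^{\mathcal F_i},\qquad s=(s_1,\dots,s_k).$$
The cone over $Q$ is pointed and is defined by $s\ge0$, so $s$ is injective. Likewise, the cone over an $i$-fibre $X$ is pointed and is defined in its linear span by $s_i\ge0$. So $s_i$ is injective on $\operatorname{span}X$, which has dimension $d_i+1$.

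### Step 1. Up to a positive factor, $s_i(q_v)$ depends only on $v_i$

The graph of $\prod_{j\ne i}P_j$ is connected. It therefore suffices to compare two $i$-fibres $X,X'$ that correspond to adjacent vertices of this product. Denote their vertices by $x_u$ and $x'_u$, for $u\in V_i$.

Choose linear functions $g,g'$ that are nonnegative on $Q$ and satisfy $Q\cap\ker g=X$ and $Q\cap\ker g'=X'$. The faces $X$ and $X'$ are disjoint, so we can put
$$z_u=\frac{x_u}{g'(x_u)},\qquad z'_u=\frac{x'_u}{g(x'_u)}.$$
The $z_u$ are the vertices of a cross-section $Z$ of the cone over $X$. Thus $Z$ is combinatorially equivalent to $P_i$, and is indecomposable.

Let $uw$ be an edge of $P_i$. The points $x_u,x_w,x'_w,x'_u$ are the vertices of a quadrilateral face of $Q$, so they span a three-dimensional linear space $W$. The map $(g,g')$ takes the value $(0,1)$ at $z_u,z_w$ and the value $(1,0)$ at $z'_u,z'_w$. Its kernel in $W$ is therefore a line, and this line contains both $z'_u-z'_w$ and $z_u-z_w\ne0$.

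So $z'$ is a parallel redrawing of $Z$. By indecomposability, there are $\mu\in\mathbb R$ and $t\in\mathbb R^{d+1}$ with
$$z'_u=\mu z_u+t\qquad\text{for all }u\in V_i.$$
Given $F\in\mathcal F_i$, choose a vertex $u$ of $F$. Then $a_{i,F}$ vanishes at $z_u$ and at $z'_u$, and hence at $t$. Thus $s_i(t)=0$, and $s_i(z'_u)=\mu s_i(z_u)$ for all $u$. Both $s_i(z'_u)$ and $s_i(z_u)$ are nonzero and nonnegative, so $\mu>0$. This proves the claim of Step 1.

### Step 2. A configuration of vectors in $\mathbb R^k$

For each $i$, fix one $i$-fibre, and let $r_{i,u}$ ($u\in V_i$) be the images of its vertices under $s_i$. They span a space $E_i$ of dimension $d_i+1$, and any two of them are linearly independent. Regard them as vectors of $E=E_1\oplus\dots\oplus E_k$, which has dimension $d+k$. By Step 1,
$$s(q_v)=\sum_{i=1}^k\gamma_i(v)\,r_{i,v_i}\qquad\text{with all }\gamma_i(v)>0.\tag{3}$$

The vertices of $Q$ affinely span $\mathbb R^d$, so $s(\mathbb R^d)$ is a $d$-dimensional affine subspace of $E$. Write it as $M^{-1}(b)$, where $M:E\to\mathbb R^k$ is linear and surjective and $b\in\mathbb R^k$. Put $m_{i,u}=Mr_{i,u}$.

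We claim that $m_{1,v_1},\dots,m_{k,v_k}$ form a basis of $\mathbb R^k$ for every $v\in V$. Suppose $\sum\delta_im_{i,v_i}=0$. Then
$$s(q_v)+\sum_i\delta_ir_{i,v_i}=s(x)$$
for some $x\in\mathbb R^d$. By (3), every facet function that vanishes at $q_v$ also vanishes at $x$. So $x=q_v$ and all $\delta_i=0$, which proves the claim.

Let $c^v_1,\dots,c^v_k$ be the dual basis. Then
$$\beta=\sum_{i=1}^k c_i^v(\beta)\,m_{i,v_i}\quad\text{for all }\beta\in\mathbb R^k,\qquad\text{and}\qquad c_i^v(b)=\gamma_i(v)>0.\tag{4}$$

### Step 3. Identification of the deformation cone

For $\beta\in\mathbb R^k$, put
$$y_v(\beta)=\sum_i c_i^v(\beta)\,r_{i,v_i}\in M^{-1}(\beta).$$
In particular, $y_v(b)=s(q_v)$.

Let $vw$ be an edge of $Q$ with $v_i\ne w_i$. The $k+1$ vectors $r_{1,v_1},\dots,r_{k,v_k},r_{i,w_i}$ are linearly independent, and $M$ has rank $k$ on their span. The kernel of $M$ in this span is a line. It contains $y_v(\beta)-y_w(\beta)$ and the nonzero vector $y_v(b)-y_w(b)$.

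Hence $y(\beta)$ is a parallel redrawing of $s(Q)$, which is affinely isomorphic to $Q$. Comparing coefficients of $r_{i,v_i}$ gives
$$\lambda_{vw}(\beta)=\frac{c_i^v(\beta)}{c_i^v(b)}.\tag{5}$$

Every pair $(v,i)$ occurs in (5) for some edge. So the linear map $\beta\mapsto\lambda(\beta)$ from $\mathbb R^k$ to $L(Q)$ is injective. By Lemma 3(ii) it is an isomorphism. It identifies $D(Q)$ with
$$K=\{\beta\in\mathbb R^k: c_i^v(\beta)\ge0\text{ for all }i\text{ and all }v\in V\}.$$

### Step 4. The cone $K$ is simplicial

For products of simplices, this step corresponds to the "rainbow" argument of [CDGRY]. We give a direct proof, whose second half is a standard argument for M-matrices.

For each $i$, choose $w=w(i)\in V$ that minimizes $c_i^w(b)$, and put $h_i=c_i^w$. Then $h_i(b)>0$. We claim that
$$h_i(m_{j,u})\le0\qquad\text{for all }j\ne i\text{ and }u\in V_j.\tag{6}$$
Let $v$ be obtained from $w$ by replacing its $j$-th coordinate with $u$. Applying $h_i$ to the expansion (4) of $b$ at $v$ gives
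$$c_i^w(b)=c_i^v(b)+c_j^v(b)\,h_i(m_{j,u}).$$
Since $c_i^w(b)\le c_i^v(b)$ and $c_j^v(b)>0$, inequality (6) follows.

Next we show that
$$K=\{\beta:h_1(\beta)\ge0,\dots,h_k(\beta)\ge0\}.\tag{7}$$
The inclusion $\subseteq$ holds by definition. Conversely, let $\beta$ belong to the right-hand side, and suppose that for some $v$ one of the numbers $c_j^v(\beta)$ is negative. Let $\tau>0$ be the least number such that $\beta'=\beta+\tau b$ satisfies $c_j^v(\beta')\ge0$ for all $j$. Then $c_i^v(\beta')=0$ for some $i$. By (4) and (6),
$$0<h_i(\beta)+\tau h_i(b)=h_i(\beta')=\sum_{j\ne i}c_j^v(\beta')\,h_i(m_{j,v_j})\le0 .$$
This contradiction proves (7).

By its definition, $K$ contains no line. So (7) shows that $h_1,\dots,h_k$ are linearly independent, and $K$ is simplicial of dimension $k$.

### Step 5. The summands

The rays of $K$ are generated by the basis $\beta_1,\dots,\beta_k$ dual to $h_1,\dots,h_k$. Let $Q_i$ be the summand from Lemma 1 that lies on the ray of $\beta_i$. For every $v\in V$, (4) and (6) give
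$$1=h_i(\beta_i)\le c_i^v(\beta_i)\,h_i(m_{i,v_i}).$$
Thus the nonnegative number $c_i^v(\beta_i)$ is positive.

By (5), $\lambda(\beta_i)$ is positive on the edges of every $i$-fibre. It is constant on the edges of each such fibre, because the fibre is indecomposable. By the Fact in Section 2, the corresponding face of $Q_i$ is positively homothetic to the fibre. ∎

## 6. Proof of Theorem A

By induction on the dimension, $P$ is an orthogonal product of prime polytopes $P_1,\dots,P_k$. Each $P_i$ is a translate of a face of $P$, so it is nonobtuse. By Theorem B, each $P_i$ is combinatorially indecomposable. Moreover, in
$$G(P)=G(P_1)\square\cdots\square G(P_k),$$
each factor is Cartesian prime and has a percolating edge. Prime factorizations of connected graphs are unique, by the theorem of Sabidussi and Vizing [Sa], so $G(P)$ determines $k$.

Part 2 now follows from Theorem C and Lemma 1, and part 3 follows from Lemma 3(i). The factors of an orthogonal product are pairwise non-homothetic. Hence part 2, applied to $Q=P$, gives the uniqueness in part 1. ∎

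## 7. Scope and sharpness

**0/1-polytopes.** For $u,v,w\in\{0,1\}^n$, every product $(u_j-v_j)(w_j-v_j)$ is nonnegative. So 0/1-polytopes are nonobtuse. The orthogonal factors of a 0/1-polytope are translates of faces, so each has width $0$ or $1$ in every coordinate. Widths add under Minkowski sums, so each coordinate is nonconstant on at most one factor. The factorization in Theorem A is therefore the coordinate product of [HPS].

**Delaunay polytopes.** Let $\Lambda$ be a lattice, and suppose $f(x)=|x-c|^2-r^2$ is nonnegative on $\Lambda$. The convex hull of the zeros of $f$ in $\Lambda$ is a *Delaunay polytope*. For any three such zeros $u,v,w$,
$$2\langle u-v,w-v\rangle=f(u+w-v)\ge0 .$$
This well-known inequality (see [DL]) shows that Theorem A applies to every Delaunay polytope, and to the convex hull of any two or more of its vertices.

**The class is strictly larger, even combinatorially.** The Schläfli polytope $2_{21}$ is a Delaunay polytope of the lattice $E_6$ [DL]. It has 27 vertices, and its facets are 5-dimensional simplices and cross-polytopes, with 6 and 10 vertices respectively. So two proper faces cannot cover its vertices. The vertices of a 0/1-polytope of positive dimension are always covered by two proper faces, given by $x_j=0$ and $x_j=1$ for a suitable $j$. Hence $2_{21}$ is not combinatorially equivalent to a 0/1-polytope.

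**The angle $\pi/2$ is best possible.** For $\varepsilon>0$, let
$$R_\varepsilon=\{(x,y,z): 0\le x,y\le1,\ \ 0\le z\le1+\varepsilon\min(x,y)\}.$$
This is the unit cube with the vertex $(1,1,1)$ moved to $(1,1,1+\varepsilon)$. The largest angle determined by three of its vertices tends to $\pi/2$ as $\varepsilon\to0$. It is decomposable, being the sum of a vertical unit segment and a square pyramid.

However, $R_\varepsilon$ has 8 vertices and 13 edges. A connected nontrivial Cartesian product on 8 vertices has the form $K_2\square H$, and so has an even number $2|E(H)|+4$ of edges. Thus $G(R_\varepsilon)$ is Cartesian prime, and $R_\varepsilon$ is not even combinatorially a product. Theorems A and B therefore fail in dimension 3 if $\pi/2$ is replaced by any larger angle.
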